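\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Particle-temperature associations certify parallel tempering and infinite swapping up to unvisited modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
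The convergence of parallel tempering and infinite swapping is usually judged by watching the particles travel between temperatures. Failing such a test is known to indicate poor sampling. We prove a converse that holds in finite time, for every energy landscape and every choice of temperatures, assuming only that the reversible dynamics mix at the highest temperature. Suppose the particle at the target temperature is usually seen to be refreshed at the highest temperature within time $\tau$. Then a run of length proportional to $\tau^2/\epsilon^2$ reproduces, with error $O(\epsilon)$, the target measure conditioned on a deterministic union of wells. The test can therefore be fooled by a well that is missed, but not by wrong relative weights among the wells that are found. The exceptional probability is exponentially small, the size of the state space enters only logarithmically, and the power $\tau^2$ is optimal. We also show that the relaxation time is polynomially equivalent to the time one particle needs to be refreshed. Both results follow from lower bounds on the large deviation rate function, obtained by exchanging a particle between two copies of the system.
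\end{abstract}

\section{Introduction}

Doll, Dupuis and Nyquist \cite{ddn} used large deviations to justify a convergence diagnostic for infinite swapping (INS), the limit of parallel tempering (PT) as the swap rate tends to infinity \cite{dlpd}. The diagnostic records the fraction of time that each particle is associated with each temperature. They proved that, given that these fractions stay away from uniform, the numerical approximation stays away from its target with probability tending to one. This tells the user when to reject a run. In practice the same data are used to accept one, in the form of equal occupancy \cite{dpfld,dd}, round trip counts \cite{ktht,syed}, or the autocorrelation of a particle's temperature \cite{janus}. The purpose of this paper is to determine what has been established when such a test is passed.

We prove two main results. Both assume a spectral gap at the highest of the $K$ temperatures, and nothing about the landscape, the spacing of the temperatures, or mixing at the other temperatures. The first, Theorem \ref{thm:main}, concerns a single run. Let $D_T$ be the fraction of times $t\le T$ at which the particle holding the target temperature is not refreshed at the highest temperature during $[t,t+\tau]$. This number is computed from the associations alone; see \eqref{eq:diag}. Let $\eta_T$ be the usual approximation to the target $\mu_1$. We show that there is a deterministic set $A$ such that, for every initial state $z$, every $T$ and every $g$ with values in $[0,1]$,
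\[
P_z\bigl(D_T\le\epsilon,\ |\eta_T(g)-\mu_1(g\mid A)|>C\epsilon\bigr)
\le\frac{2}{\pi(z)}\exp\Bigl(-\frac{c\,\epsilon^2T}{\kappa K\tau^2}\Bigr).
\]
Here $c$ and $C$ are universal, $\pi$ is the stationary law, and $\kappa$ is $1\vee a$ for PT with swap rate $a$ and $K^2$ for INS. The set $A$ is a union of wells. Thus all long runs that pass the test agree with each other, and each well is either missed or given its Gibbs weight, up to a normalization common to all wells. If the test is also passed in equilibrium, then $A$ carries almost all of the mass. An example with three temperatures shows that $\tau^2$ cannot be improved.

The second result, Theorem \ref{thm:relax}, concerns all observables at all temperatures. Let $\tau_*$ be the time constant in the exponential tail of the time one particle needs to be refreshed. We show that the relaxation time of PT or INS is at most $C\kappa K\tau_*^2$, and that the relaxation time of the process with labeled particles is polynomially equivalent to $\tau_*$. Up to a polynomial, then, no slow mode is invisible to the temperature process. This is the premise of the thermalization criteria used for spin glasses \cite{janus}.

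The closest earlier result is due to Surjanovic, Syed, Bouchard-C\^ot\'e and Campbell \cite{surj}, who build on \cite{syed} and bound the error at the target temperature by the tail of the time to cross the temperature ladder. They assume efficient local exploration, meaning that every local move draws a new energy from its exact equilibrium law. That assumption decouples the temperature process from the positions. It excludes metastable wells with different energy distributions, and in particular the asymmetric landscapes of \cite{ddn}. The spectral gap bounds in \cite{mz,wsh,ls,mstw,son,rudzis} need prior information on the modes or on the partition function. The labeled and unlabeled processes are compared in \cite{dpm}. For general chains, deciding convergence is computationally hard \cite{bbm}, and the single trajectory method of \cite{hsu} needs a run that visits every state.

For simulated tempering, which has one particle, a visit to the highest temperature can be made a regeneration time \cite{gt}. This fails for PT and INS, since the other particles keep their memory and influence the route of the refreshed one. We use instead the idea behind the mountain climbing theorem \cite{gpy}: two climbers on different routes can reach the summit while always staying at equal heights, provided they are allowed to backtrack. We take two copies of the system, move one particle of each from the target temperature to the highest temperature in step, exchange them there, and return. The argument is carried out with electrical currents \cite{lp} in place of paths. It applies to every measure with a small rate function. Measures of this kind are studied for other purposes in \cite{lmrrw}, where they are called locally stationary.

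Section \ref{sec:model} defines the processes and the diagnostic. Section \ref{sec:LD} reduces statements about a run to statements about the rate function, and Section \ref{sec:currents} constructs the currents and their product. The certificate is proved in Section \ref{sec:cert}. Section \ref{sec:further} treats relaxation times and optimality. A combinatorial estimate needed for INS is proved in the appendix.

\section{Parallel tempering and infinite swapping for jump processes}
\label{sec:model}

Let $\cS$ be a finite set and let $\mu_1,\dots,\mu_K$, $K\ge2$, be strictly positive probability measures on $\cS$. We call the index $k$ a \emph{level}. Level $1$ is the target and level $K$ is the highest temperature. Let $\Gamma^k$ be a rate matrix that is reversible with respect to $\mu_k$, with Dirichlet form
\[
\cE^k(g)=\frac12\sum_{x\ne x'}\mu_k(x)\Gamma^k_{x,x'}|g(x)-g(x')|^2 .
\]
We fix the unit of time by requiring that the total rate out of each state is at most $1$. The only mixing assumption is that, for a given $\lambda\in(0,1]$,
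\begin{equation}\label{eq:hot}
\lambda\Var_{\mu_K}(g)\le\cE^K(g)\quad\text{for all }g.
\end{equation}
For example, $\lambda=1$ if level $K$ draws independent samples at rate $1$. The other $\Gamma^k$ need not be irreducible.

The swap rate is $a\in(0,\infty]$, and
\[
\kappa=1\vee a\quad\text{if }a<\infty,\qquad\kappa=K^2\quad\text{if }a=\infty.
\]
For $a<\infty$ the $\mu_k$ are arbitrary. For $a=\infty$ we take them to be Gibbs measures,
\begin{equation}\label{eq:gibbs}
\mu_k(x)\propto\mu_0(x)e^{-\beta_kV(x)},\qquad\beta_1\ge\dots\ge\beta_K,
\end{equation}
with an arbitrary potential $V$ and positive reference weights $\mu_0$. The letters $c,C$ denote positive universal constants that may change from line to line. Total variation distance takes values in $[0,1]$.

\subsection{The processes}

As in \cite{dlpd,ddn}, particles keep their positions and swap their levels. A configuration is $\omega=(\mathbf y,\sigma)\in\Omega=\cS^K\times\Sigma_K$, where $\Sigma_K$ is the symmetric group and particle $i$ has position $y_i$ and level $\sigma(i)$. Write $x_k(\omega)=y_{\sigma^{-1}(k)}$ for the position at level $k$. For $k<K$, let $s_k\omega$ be the configuration in which the particles at levels $k$ and $k+1$ have traded levels. Set
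\[
\pi(\mathbf y,\sigma)=\frac1{K!}\prod_{i=1}^K\mu_{\sigma(i)}(y_i).
\]
Under $\pi$ the variables $\sigma,x_1,\dots,x_K$ are independent, $\sigma$ is uniform, and $x_k$ has law $\mu_k$.

For $a<\infty$, the PT process $Z$ takes values in $\Omega$. Particle $i$ makes \emph{local moves} with rate matrix $\Gamma^{\sigma(i)}$, and the swap $\omega\to s_k\omega$ has rate $a(1\wedge\pi(s_k\omega)/\pi(\omega))$. We put $\rho_{ik}(\omega)=1_{\{\sigma(i)=k\}}$.

For $a=\infty$, the INS process $Z$ takes values in $\cS^K$. We put $\rho_{ik}(\mathbf y)=\pi(\sigma(i)=k\mid\mathbf y)$, and particle $i$ moves with rate matrix $\sum_k\rho_{ik}(\mathbf y)\Gamma^k$.

In both cases $Z$ is irreducible, and it is reversible with respect to $\pi$ or its $\mathbf y$-marginal. We write $\cL$ for the generator and $\pi(z)$ for the stationary probability of a state $z$. Call a function on $\Omega$ \emph{admissible} if it is a function of the state of $Z$. This is no restriction when $a<\infty$, and it means dependence on $\mathbf y$ alone when $a=\infty$. A probability measure on the state space of $Z$ is identified with the measure $\nu=f\pi$ on $\Omega$, where $f$ is its admissible density. All measures called $\nu$ or $\nu'$ are of this kind, and $\nu_1$ denotes the law of $x_1$ under $\nu$.

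We regard $\Omega$ as a weighted graph. A local move $\omega\to\tilde\omega$ gives an unoriented edge $e$ whose conductance $c(e)$ is $\pi(\omega)$ times the rate of the move. When $a<\infty$ there are also swap edges $\{\omega,s_k\omega\}$, of conductance $a(\pi(\omega)\wedge\pi(s_k\omega))$. When $a=\infty$ there are none, and every sum over swaps in the forms below is to be omitted. With $\Delta_eu$ the increment of $u$ along $e$, let
\[
\cE(u)=\sum_ec(e)|\Delta_eu|^2 .
\]
On admissible functions this is the Dirichlet form of $Z$, for every $a\in(0,\infty]$.

\subsection{Particle-temperature associations}

The approximation to $\mu_1$ produced by a run is
\[
\eta_T=\frac1T\int_0^T\sum_{i=1}^K\rho_{i1}(Z_t)\,\delta_{y_i(t)}\,dt .
\]
Fix a window length $\tau\ge1$. The diagnostic is
\begin{equation}\label{eq:diag}
D_T=\frac1T\int_0^T\Xi_t\,dt,\qquad
\Xi_t=\sum_{i=1}^K\rho_{i1}(Z_t)\exp\Bigl(-\lambda\int_t^{t+\tau}\rho_{iK}(Z_s)\,ds\Bigr)\in[0,1].
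\end{equation}
It depends only on the associations during $[0,T+\tau]$. To interpret it, attach to particle $i$ a clock that rings at rate $\lambda\rho_{iK}(Z_t)$, and call the particle \emph{refreshed} when its clock rings. Then $\Xi_t$ is the conditional probability that the particle at the target level at time $t$ is not refreshed by time $t+\tau$. We also set
\[
D(\nu)=E_\nu\Xi_0 .
\]

Suppose that on the window $[t,t+\tau]$ each particle is associated with level $K$ for at least half of its equal share of the time. Then $\Xi_t\le e^{-\lambda\tau/2K}$. So, for $\tau$ large compared with $K/\lambda$, $D_T$ is small whenever the equal occupancy test of \cite{dpfld,ddn} is passed on most windows.

\section{Large deviation properties}
\label{sec:LD}

The rate function for the empirical measure of $Z$ is \cite{dl}
\[
J(\nu)=\cE(\sqrt f),\qquad\nu=f\pi .
\]
The first lemma associates a measure of small rate with any event that is not too rare. The bound on $J$ is the standard Feynman--Kac estimate, as in \cite{wu}.

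\begin{lemma}\label{lem:LD}
Let $B$ be an event determined by the path on $[0,T+\tau]$, with $P_\pi(B)\ge e^{-rT}$. Let $Q=P_\pi(\cdot\mid B)$ and $\nu=T^{-1}\int_0^TQ(Z_t\in\cdot)\,dt$. Then
\[
\nu_1=E_Q\eta_T,\qquad J(\nu)\le r,\qquad|D(\nu)-E_QD_T|\le\sqrt{\tau r}.
\]
\end{lemma}

\begin{proof}
The first identity follows from the definitions. For admissible $u>0$ let $U=-\cL u/u$. The self-adjoint operator $\cL+U$ has the positive eigenfunction $u$ with eigenvalue $0$, so it is nonpositive. By Jensen's inequality and the Feynman--Kac formula,
\[
P_\pi(B)e^{T\nu(U)}\le E_\pi\exp\int_0^TU(Z_t)\,dt\le1 .
\]
Hence $\cE(f/u,u)=\nu(U)\le r$. Taking $u=\sqrt f+\delta$ and letting $\delta\downarrow0$ gives $J(\nu)\le r$.

Let $H(t)$ be the relative entropy of $Q$ with respect to $P_\pi$ on paths up to time $t$. It is nondecreasing and lies in $[0,rT]$. By the chain rule and the Markov property, $H(t+\tau)-H(t)$ is the $Q$-mean of the relative entropy, with respect to $P_{Z_t}$, of the conditional $Q$-law of the path on $[t,t+\tau]$ given the past. Pinsker's inequality gives
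\[
|E_Q\Xi_t-E_QE_{Z_t}\Xi_0|^2\le H(t+\tau)-H(t).
\]
The integral of the right side over $[0,T]$ is at most $\tau rT$. Averaging over $t$ gives the last claim.
\end{proof}

For $f>0$, the \emph{tilted process} is obtained by multiplying the rate of each jump $z\to z'$ of $Z$ by $1\wedge f(z')/f(z)$. It is reversible with respect to $\nu$, and its Dirichlet form is
\[
\cE_\nu(u)=\sum_ec(e)\Bigl(\min_ef\Bigr)|\Delta_eu|^2,
\]
where the minimum is over the two endpoints of $e$. We mark its law and generator by a tilde.

\begin{lemma}\label{lem:tilt}
On paths of length $\tau$, $\|\tilde P_\nu-P_\nu\|_{\mathrm{TV}}\le\sqrt{\tau J(\nu)}$.
\end{lemma}

\begin{proof}
With $\ell(w)=w\log w-w+1$, the relative entropy of $\tilde P_\nu$ with respect to $P_\nu$ is
\[
\tau\sum_{z\ne z'}\nu(z)\cL(z,z')\,\ell\bigl(1\wedge f(z')/f(z)\bigr).
\]
We have $\ell(w)\le2(1-\sqrt w)^2$ on $[0,1]$, because $2(1-s)^2-\ell(s^2)$ vanishes at $s=1$ and has derivative $-4\ell(s)\le0$. So the entropy is at most $2\tau J(\nu)$, and Pinsker's inequality applies.
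\end{proof}

\section{Currents between the temperatures}
\label{sec:currents}

In this section $\nu=f\pi$ and $\nu'=f'\pi$ have strictly positive densities. We first show that a small value of $D(\nu)$ yields a current of small energy from level $1$ to level $K$. We then multiply two such currents.

\subsection{One tagged particle}

A \emph{tagged function} is a family $h=(h^1,\dots,h^K)$ of real admissible functions, where $h^i$ is the value when particle $i$ carries a tag. We also index it by the level of the tag, writing $h_k(\omega)=h^{\sigma^{-1}(k)}(\omega)$. When $a<\infty$, the functions $h_1,\dots,h_K$ are arbitrary.

Call an edge \emph{$k$-horizontal} unless it is a swap $s_{k-1}$ or $s_k$, and let $\cE_{\nu,k}$ be the part of $\cE_\nu$ that comes from these edges. Put
\[
w_k(\omega)=\bigl(\pi(\omega)\wedge\pi(s_k\omega)\bigr)\bigl(f(\omega)\wedge f(s_k\omega)\bigr)\le\nu(\omega)\wedge\nu(s_k\omega).
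\]
The Dirichlet form of the tilted process, killed when the tagged particle is refreshed, is
\begin{align}
\cH_\nu(h)&=\sum_i\Bigl[\cE_\nu(h^i)+\lambda\nu\bigl(\rho_{iK}(h^i)^2\bigr)\Bigr]\nonumber\\
&=\sum_k\cE_{\nu,k}(h_k)+a\sum_{k<K}\sum_\omega w_k(\omega)\bigl(h_k(\omega)-h_{k+1}(s_k\omega)\bigr)^2+\lambda\nu(h_K^2).\label{eq:H}
\end{align}
For a signed measure $m$ on $\Omega$ let $\|m\|_\nu^2=\sum_\omega m(\omega)^2/\nu(\omega)$. A \emph{source} is a family $\alpha=(\alpha_1,\dots,\alpha_K)$ of signed measures on $\Omega$. We say that it has \emph{$\nu$-resistance at most $R$} if
\[
\sum_k\|\alpha_k\|_\nu^2\le R\qquad\text{and}\qquad
\Bigl|\sum_k\alpha_k(h_k)\Bigr|^2\le R\,\cH_\nu(h)\quad\text{for all tagged }h.
\]
It is a \emph{source at level $1$} if $\alpha_k=0$ for all $k>1$.

\begin{lemma}\label{lem:source}
There is a source at level $1$, of $\nu$-resistance at most $9\tau$, such that $0\le\alpha_1\le\nu$ and
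\[
\alpha_1(\Omega)\ge1-D(\nu)-\sqrt{\tau J(\nu)} .
\]
\end{lemma}

\begin{proof}
Let $\zeta_i$ be the first time particle $i$ is refreshed in the tilted process. Put
\[
\psi^i(z)=\tilde P_z(\zeta_i\le\tau),\qquad\phi^i(z)=\tilde E_ze^{-\zeta_i/\tau},
\]
so that $\psi^i\le3\phi^i$, and let $\alpha_1=\psi_1\nu$. Its mass is $\sum_i\nu(\rho_{i1}\psi^i)=1-\tilde E_\nu\Xi_0$, and Lemma \ref{lem:tilt} gives the lower bound. Also $\|\alpha_1\|_\nu^2\le1\le\tau$.

What remains is an estimate of Agmon type \cite{agmon}. Fix $i$, drop it from the notation, and let $U=\lambda\rho_{iK}$. Then $(\tau^{-1}+U-\tilde\cL)\phi=U$. Multiplying by $h^2\phi$ and integrating against $\nu$ gives
\[
\tau^{-1}\nu(h^2\phi^2)+\cE_\nu(\phi,h^2\phi)=\nu\bigl(Uh^2\phi(1-\phi)\bigr)\le\nu(Uh^2).
\]
On an edge $\{\omega,\tilde\omega\}$ we have
\[
\Delta\phi\,\Delta(h^2\phi)=(\Delta(h\phi))^2-\phi(\omega)\phi(\tilde\omega)(\Delta h)^2\ge-(\Delta h)^2 .
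\]
Therefore $\nu(h^2\phi^2)\le\tau(\cE_\nu(h)+\nu(Uh^2))$. Restoring $i$ and summing,
\[
|\alpha_1(h_1)|^2\le\nu(h_1^2\psi_1^2)\le9\sum_i\nu\bigl((h^i\phi^i)^2\bigr)\le9\tau\cH_\nu(h).\qedhere
\]
\end{proof}

In the next lemma $m_k$ is the current leaving level $k$, $m_k^+$ is the same current as it arrives at level $k+1$, and $n_k$ is the total current entering level $k$.

\begin{lemma}\label{lem:current}
Let $\alpha$ have $\nu$-resistance at most $R$. There are signed measures $m_k$ $(k\le K)$ and $m_k^+$ $(k<K)$, and numbers $R_k\ge0$ with $\sum_kR_k\le R$, such that the following hold with $n_1=\alpha_1$ and $n_{k+1}=\alpha_{k+1}+m_k^+$.
\begin{enumerate}
\item[(i)] $|(n_k-m_k)(h_k)|^2\le R_k\,\cE_{\nu,k}(h_k)$ for every tagged $h$.
\item[(ii)] $\|m_k\|_\nu^2$, $\|m_k^+\|_\nu^2$ and $\|n_k\|_\nu^2$ are at most $C\kappa R$, and $\|m_K\|_\nu^2\le\lambda R$.
\item[(iii)] If $a<\infty$, then $m_k^+(s_k\omega)=m_k(\omega)$ and $\sum_{k<K}\sum_\omega m_k(\omega)^2/w_k(\omega)\le aR$. If $a=\infty$, then $m_k(h_k)=m_k^+(h_{k+1})$ for every tagged $h$.
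\end{enumerate}
\end{lemma}

\begin{proof}
By the Riesz representation theorem there is a tagged function $G$ with $\cH_\nu(G)\le R$ and
\begin{equation}\label{eq:riesz}
\cH_\nu(G,h)=\sum_k\alpha_k(h_k)\quad\text{for all tagged }h .
\end{equation}
Let $R_k=\cE_{\nu,k}(G_k)$, and define the signed measure $\theta_k$ by $\theta_k(g)=\cE_{\nu,k}(G_k,g)$ for all $g:\Omega\to\mathbb R$. Then $|\theta_k(g)|^2\le R_k\cE_{\nu,k}(g)$. Put $m_K=\lambda G_K\nu$, so that $\|m_K\|_\nu^2=\lambda^2\nu(G_K^2)\le\lambda R$.

Suppose first that $a<\infty$. For $k<K$ set
\[
m_k(\omega)=m_k^+(s_k\omega)=aw_k(\omega)\bigl(G_k(\omega)-G_{k+1}(s_k\omega)\bigr).
\]
Taking $h$ supported on one level in \eqref{eq:riesz} shows that $n_k-m_k=\theta_k$, which gives (i). Part (iii) follows from \eqref{eq:H}, and (ii) follows from (iii) and the upper bound on $w_k$.

Now let $a=\infty$. Put $b_k=\alpha_k-\theta_k-1_{\{k=K\}}m_K$ and
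\[
\Omega_k(\mathbf y,i)=\{(\mathbf y,\sigma):\sigma(i)=k\},\qquad b_k[\mathbf y,i]=b_k(\Omega_k(\mathbf y,i)).
\]
For fixed $k$ these sets partition $\Omega$. The function $h_k$ equals $h^i(\mathbf y)$ on $\Omega_k(\mathbf y,i)$, and $\nu(\Omega_k(\mathbf y,i))=\nu(\mathbf y)\rho_{ik}(\mathbf y)$. Equation \eqref{eq:riesz} says that $\sum_kb_k[\mathbf y,i]=0$ for all $(\mathbf y,i)$. For $k<K$ let
\[
M_k[\mathbf y,i]=\sum_{l\le k}b_l[\mathbf y,i]=-\sum_{l>k}b_l[\mathbf y,i].
\]
Let $m_k$ spread the mass $M_k[\mathbf y,i]$ over $\Omega_k(\mathbf y,i)$ in proportion to $\nu$, and let $m_k^+$ spread it in the same way over $\Omega_{k+1}(\mathbf y,i)$. Then (iii) holds. The measure $n_k-m_k-\theta_k$ gives zero mass to each $\Omega_k(\mathbf y,i)$, so (i) holds as well.

For (ii), apply the Cauchy--Schwarz inequality to both expressions for $M_k$, and then use Lemma \ref{lem:monge}:
\[
M_k[\mathbf y,i]^2\le\Bigl(\sum_{l\le k}\rho_{il}\wedge\sum_{l>k}\rho_{il}\Bigr)\sum_l\frac{b_l[\mathbf y,i]^2}{\rho_{il}}
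\le3K(\rho_{ik}\wedge\rho_{i,k+1})\sum_l\frac{b_l[\mathbf y,i]^2}{\rho_{il}} .
\]
It follows that $\|m_k\|_\nu^2$ and $\|m_k^+\|_\nu^2$ are at most $3K\sum_l\|b_l\|_\nu^2$. Local moves have total rate at most $K$, so $\cE_{\nu,l}(g)\le2K\nu(g^2)$ and hence $\|\theta_l\|_\nu^2\le2KR_l$. Thus $\sum_l\|b_l\|_\nu^2\le CKR$, which gives (ii) with $\kappa=K^2$.
\end{proof}

\subsection{The product of two currents}

We now take two copies of the system and tag one particle in each, the two tags being at the same level. A \emph{pair function} is a family $F^{ii'}(\omega,\omega')$ that is admissible in each variable. We write $F_k(\omega,\omega')$ for its value when $i$ and $i'$ are the particles at level $k$ in $\omega$ and $\omega'$. Define
\begin{align*}
\cQ_{\nu,\nu'}(F)={}&\sum_{k,\omega'}\nu'(\omega')\,\cE_{\nu,k}(F_k(\cdot,\omega'))+\sum_{k,\omega}\nu(\omega)\,\cE_{\nu',k}(F_k(\omega,\cdot))\\
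&+a\sum_{k<K}\sum_{\omega,\omega'}w_k(\omega)w'_k(\omega')\,|F_k(\omega,\omega')-F_{k+1}(s_k\omega,s_k\omega')|^2+\lambda(\nu\otimes\nu')(|F_K|^2),
\end{align*}
where $w_k'$ is formed from $\nu'$. The first three terms are the Dirichlet form of a weighted graph with vertices $(k,\omega,\omega')$, which we call the \emph{pair graph}. The edges in the third term are \emph{vertical} and the others are \emph{horizontal}.

The following is a linear form of the mountain climbing theorem.

\begin{lemma}\label{lem:product}
Let $\alpha$ be a source of $\nu$-resistance at most $R$, and let $\alpha'$ be a source at level $1$ of $\nu'$-resistance at most $R'$. Let $n_k'$ be given by Lemma \ref{lem:current} for $\alpha'$. For every real pair function $F$,
\[
\Bigl|\sum_k(\alpha_k\otimes n_k')(F_k)\Bigr|^2\le C\kappa RR'\,\cQ_{\nu,\nu'}(F).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:current} to both sources. Since $n'_{k+1}=m_k'^+$, we have
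\[
n_{k+1}\otimes n'_{k+1}=\alpha_{k+1}\otimes n'_{k+1}+m_k^+\otimes m_k'^+ .
\]
Also $n_k\otimes n_k'-m_k\otimes m_k'=(n_k-m_k)\otimes n_k'+m_k\otimes(n_k'-m_k')$. Hence
\begin{align*}
\sum_k(\alpha_k\otimes n_k')(F_k)={}&\sum_k\bigl((n_k-m_k)\otimes n_k'\bigr)(F_k)+\sum_k\bigl(m_k\otimes(n_k'-m_k')\bigr)(F_k)\\
&+\sum_{k<K}\Bigl[(m_k\otimes m_k')(F_k)-(m_k^+\otimes m_k'^+)(F_{k+1})\Bigr]+(m_K\otimes m_K')(F_K).
\end{align*}
We bound the four terms by the Cauchy--Schwarz inequality, writing $Q=\cQ_{\nu,\nu'}(F)$. By (i) and (ii), the modulus of the first is at most
\[
\sum_k\sqrt{R_k}\,\|n_k'\|_{\nu'}\Bigl(\sum_{\omega'}\nu'(\omega')\cE_{\nu,k}(F_k(\cdot,\omega'))\Bigr)^{1/2}\le\sqrt{C\kappa RR'Q},
\]
and the second is treated in the same way. The third vanishes when $a=\infty$, by (iii) applied in each variable. When $a<\infty$, (iii) bounds its square by
\[
\frac Qa\sum_{k<K}\Bigl(\sum_\omega\frac{m_k(\omega)^2}{w_k(\omega)}\Bigr)\Bigl(\sum_{\omega'}\frac{m'_k(\omega')^2}{w'_k(\omega')}\Bigr)\le aRR'Q .
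\]
The square of the fourth is at most $(\lambda R)(\lambda R')Q/\lambda\le RR'Q$.
\end{proof}

\subsection{Exchanging the tagged particles}

Let $X_k:\Omega^2\to\Omega^2$ exchange the positions of the two particles at level $k$, leaving everything else unchanged. This involution preserves $\pi\otimes\pi$. If $F$ is a pair function, then $F_k^*=F_k\circ X_k$ defines another, obtained from $F^{ii'}$ by exchanging $y_i$ and $y'_{i'}$.

Let $\cQ^\circ$ consist of the first three terms of $\cQ_{\pi,\pi}$, with the weight of each vertical edge increased to
\begin{equation}\label{eq:vertical}
a\bigl(\pi(\omega)\pi(\omega')\wedge\pi(s_k\omega)\pi(s_k\omega')\bigr).
\end{equation}
This choice makes $\cQ^\circ$ invariant under the exchange.

\begin{lemma}\label{lem:exchange}
Let $u,v$ be complex admissible functions, let $\Phi_k(\omega,\omega')=u(\omega)v(\omega')$ for all $k$, and let $\cB=\cE(u)\pi(|v|^2)+\pi(|u|^2)\cE(v)$. Then
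\[
\cQ^\circ(\Phi^*)=\cQ^\circ(\Phi)\le(K+8)\cB,\qquad\lambda(\pi\otimes\pi)(|\Phi_K^*-\Phi_K|^2)\le4\cB .
\]
\end{lemma}

\begin{proof}
The weight of a horizontal edge is $\pi(\omega)\pi(\omega')$ times the rate of the move. A move of untagged particles has a rate that does not depend on the tagged positions. A local move of a tagged particle is carried by $X_k$ to the same move in the other copy, again with rate matrix $\Gamma^k$. Vertical edges are carried to vertical edges, and \eqref{eq:vertical} depends only on the values of $\pi\otimes\pi$ at the endpoints. Thus $\cQ^\circ(\Phi^*)=\cQ^\circ(\Phi)$.

The horizontal edges contribute at most $K\cB$. Consider the vertical edge formed from $e=\{\omega,s_k\omega\}$ and $e'=\{\omega',s_k\omega'\}$, and suppose that $\pi(\omega)\le\pi(s_k\omega)$. Its weight is at most $c(e)\pi(\omega')$ and also at most $\pi(s_k\omega)c(e')$. Its contribution is therefore at most
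\[
2c(e)|\Delta_eu|^2\,\pi(\omega')|v(\omega')|^2+2\pi(s_k\omega)|u(s_k\omega)|^2\,c(e')|\Delta_{e'}v|^2 .
\]
If $\pi(\omega)>\pi(s_k\omega)$, the same bound holds with the two endpoints of the vertical edge interchanged. Adding both bounds and summing over $k,\omega,\omega'$ gives at most $8\cB$.

Finally, let $\Pi$ denote integration of $x_K$ against $\mu_K$. The function $\Pi u\otimes\Pi v$ is invariant under $X_K$. By \eqref{eq:hot}, its squared distance from $u\otimes v$ in $L^2(\pi\otimes\pi)$ is at most
\[
\pi(|u-\Pi u|^2)\pi(|v|^2)+\pi(|u|^2)\pi(|v-\Pi v|^2)\le\cB/\lambda .
\]
The triangle inequality completes the proof.
\end{proof}

\section{A certificate for the convergence of the empirical measure}
\label{sec:cert}

A partition $\cW$ of $\cS$ is a \emph{partition into wells} if
\begin{equation}\label{eq:wells}
\sum_{W\in\cW}\mu_1(W)\Var_{\mu_1(\cdot\mid W)}(g)\le\tau^2\cE^1(g)\quad\text{for all }g.
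\end{equation}
This holds if the target dynamics restricted to each $W$ has relaxation time at most $\tau^2$. It always holds for the partition into points, so it is not an assumption on the model. The number of wells is arbitrary.

\begin{theorem}\label{thm:main}
There are universal constants $c_0,C_0>0$ with the following property. Let $a\in(0,\infty]$, $\tau\ge1$ and $\epsilon\in(0,1)$, let $\cW$ be a partition into wells, and put
\[
r=\frac{c_0\epsilon^2}{\kappa K\tau^2}.
\]
Then there is a nonempty union of wells $A$, with $\mu_1(A)\ge1-D(\pi)-C_0\epsilon$, such that for every $T>0$, every initial state $z$ and every $g:\cS\to[0,1]$,
\begin{equation}\label{eq:main}
P_z\bigl(D_T\le\epsilon,\ |\eta_T(g)-\mu_1(g\mid A)|>C_0\epsilon\bigr)\le\frac{2e^{-rT}}{\pi(z)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
P_z\bigl(|\eta_T(g)-\mu_1(g)|>D_T+D(\pi)+\epsilon\bigr)\le\frac{2e^{-rT}}{\pi(z)} .
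\end{equation}
\end{theorem}

\begin{remark}
The right sides are at most $\delta$ once $T\ge r^{-1}\log(2/(\delta\pi(z)))$, and this run length can be bounded in advance. For $n$ binary spins with $|\beta_kV|=O(n)$, for instance, $\log(1/\pi(z))=O(K(n+\log K))$. The set $A$ does not depend on $z$, $T$ or $g$. Taking $g=1_W$ shows that a run which passes the test gives the well $W$ either weight $O(\epsilon)$ or weight $\mu_1(W)/\mu_1(A)+O(\epsilon)$. Some conditioning is unavoidable for a test based on the trajectory, since lowering the potential in a region that the run has not approached changes $\mu_1$ without changing what was observed.
\end{remark}

The theorem rests on the following lower bounds for the rate function. They say that there is essentially only one target marginal that is compatible with a small rate and a small value of the diagnostic.

\begin{proposition}\label{prop:rate}
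For all $\nu$ and $\nu'$,
\begin{equation}\label{eq:unique}
\TV{\nu_1-\nu_1'}\le D(\nu)+D(\nu')+C\tau\sqrt{\kappa K\,(J(\nu)+J(\nu'))}.
\end{equation}
For every $\nu$ and every partition into wells there is a nonempty union of wells $A$ with
\begin{equation}\label{eq:restrict}
\TV{\nu_1-\mu_1(\cdot\mid A)}\le C\Bigl(D(\nu)+\tau\sqrt{\kappa KJ(\nu)}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
All terms are continuous in the measures and there are finitely many sets $A$, so we may assume that $f,f'>0$. Let $\alpha,\alpha'$ be the sources given by Lemma \ref{lem:source}, and put $\gamma=\tau\sqrt{\kappa K(J(\nu)+J(\nu'))}$. The measure $\nu\otimes\nu'-\alpha_1\otimes\alpha_1'$ is nonnegative, and
\begin{equation}\label{eq:mass}
(\nu\otimes\nu'-\alpha_1\otimes\alpha_1')(\Omega^2)\le D(\nu)+D(\nu')+2\gamma .
\end{equation}

\emph{Step 1: the exchange estimate.} Let $u,v$ be complex admissible functions with $|u|^2=f$ and $|v|^2=f'$. With $\Phi$ as in Lemma \ref{lem:exchange}, define the pair function
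\[
F=1\wedge|\Phi^*/\Phi-1|.
\]
We claim that
\begin{equation}\label{eq:key}
(\alpha_1\otimes\alpha_1')(F_1)\le C\tau\sqrt{\kappa K(\cE(u)+\cE(v))}.
\end{equation}
Consider an edge of the pair graph with an endpoint $p$. Its weight in $\cQ_{\nu,\nu'}$ is at most $|\Phi(p)|^2$ times its weight in $\cQ^\circ$. Since $|\Phi|F=|\Phi|\wedge|\Phi^*-\Phi|$ and $0\le F\le1$, the increments along the edge satisfy
\[
|\Phi(p)|\,|\Delta F|\le\bigl|\Delta(|\Phi|F)\bigr|+\bigl|\Delta|\Phi|\bigr|\le2|\Delta\Phi|+|\Delta\Phi^*| .
\]
In addition, $(\nu\otimes\nu')(F_K^2)\le(\pi\otimes\pi)(|\Phi_K^*-\Phi_K|^2)$. Lemma \ref{lem:exchange} now gives $\cQ_{\nu,\nu'}(F)\le CK(\cE(u)+\cE(v))$, and \eqref{eq:key} follows from Lemma \ref{lem:product} with $R=R'=9\tau$.

\emph{Step 2: proof of \eqref{eq:unique}.} Take $u=\sqrt f$ and $v=\sqrt{f'}$, and let $\Lambda=\Phi_1^*/\Phi_1$. The density of $(\nu\otimes\nu')\circ X_1$ with respect to $\nu\otimes\nu'$ is $\Lambda^2$, and $(1-\Lambda^2)^+\le1\wedge2F_1$. By \eqref{eq:mass} and \eqref{eq:key},
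\begin{equation}\label{eq:swapinv}
\TV{\nu\otimes\nu'-(\nu\otimes\nu')\circ X_1}=(\nu\otimes\nu')\bigl((1-\Lambda^2)^+\bigr)\le D(\nu)+D(\nu')+C\gamma .
\end{equation}
The laws of $x_1(\omega)$ under these two measures are $\nu_1$ and $\nu_1'$, so \eqref{eq:unique} follows.

\emph{Step 3: the density of $\nu_1$ is nearly two-valued.} From now on $\nu'=\nu$ and $\delta=D(\nu)+\gamma$. Let $\omega^x$ be $\omega$ with the position at level $1$ replaced by $x$, and put $L(\omega,x)=\log(f(\omega^x)/f(\omega))$. For $t\in[0,1]$, let $F^{(t)}$ be the function of Step 1 for
\[
u=f^{1/2+\ii t},\qquad v=\sqrt f .
\]
The map $s\mapsto s^{1+2\ii t}$ is $\sqrt5$-Lipschitz on $(0,\infty)$, so $\cE(u)\le5J(\nu)$. By \eqref{eq:mass} and \eqref{eq:key}, $(\nu\otimes\nu)(F_1^{(t)})\le C\delta$. For this choice $\Phi_1^*/\Phi_1=\Lambda e^{\ii tL}$, where $L=L(\omega,x_1(\omega'))$. The triangle inequality gives
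\[
1\wedge|e^{\ii tL}-1|\le F_1^{(0)}+F_1^{(t)} .
\]
Since $\int_0^1(1\wedge|e^{\ii tL}-1|)\,dt\ge c(1\wedge|L|)$ for real $L$, we obtain
\begin{equation}\label{eq:flat}
\sum_{\omega,x}\nu(\omega)\nu_1(x)\,(1\wedge|L(\omega,x)|)\le C\delta .
\end{equation}

Let $\xi_\omega$ be the conditional law of $x_1$ under $\nu$, given $(\sigma,x_2,\dots,x_K)$. Comparing the laws of the first copy in \eqref{eq:swapinv} shows that $\sum_\omega\nu(\omega)\TV{\xi_\omega-\nu_1}\le C\delta$. Together with \eqref{eq:flat}, this lets us fix one $\omega$ for which
\[
\TV{\xi_\omega-\nu_1}\le C\delta\qquad\text{and}\qquad\xi_\omega(1\wedge|L(\omega,\cdot)|)\le C\delta .
\]
Now $\xi_\omega(x)=b\,e^{L(\omega,x)}\mu_1(x)$ for a constant $b>0$. Let $A_0=\{x:|L(\omega,x)|<1\}$. On $A_0$ we have $|1-e^{-L}|\le2|L|$, so
\[
\sum_x|\xi_\omega(x)-b1_{A_0}(x)\mu_1(x)|\le2\,\xi_\omega(1\wedge|L(\omega,\cdot)|).
\]
The density $f_1=d\nu_1/d\mu_1$ therefore satisfies $\mu_1(|f_1-b1_{A_0}|)\le C\delta$.

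\emph{Step 4: rounding to wells.} The number $\sqrt{f_1(x)}$ is the $L^2(\pi)$ norm of $\omega\mapsto\sqrt{f(\omega^x)}$. By the triangle inequality, $\cE^1(\sqrt{f_1})\le J(\nu)$. Let $\bar f$ be the square of the conditional expectation of $\sqrt{f_1}$ given $\cW$ under $\mu_1$. Then \eqref{eq:wells} and the Cauchy--Schwarz inequality give $\mu_1(|f_1-\bar f|)\le2\tau\sqrt{J(\nu)}\le2\delta$.

The set $A=\{\bar f>b/2\}$ is a union of wells, and $|\bar f-b1_A|\le|\bar f-b1_{A_0}|$ pointwise. Hence $\mu_1(|f_1-b1_A|)\le C\delta$. If $C\delta<1$, then $A$ is nonempty and $|b\mu_1(A)-1|\le C\delta$, which gives \eqref{eq:restrict}. Otherwise \eqref{eq:restrict} holds with $A=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c_0\le1$, so that $\sqrt{\tau r}\le\tau\sqrt{\kappa Kr}=\sqrt{c_0}\,\epsilon\le\epsilon$. Let
\[
\mathcal N=\{\nu:J(\nu)\le r,\ D(\nu)\le2\epsilon\}.
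\]
If $\mathcal N$ is empty, put $A=\cS$. Otherwise fix one element of $\mathcal N$ and let $A$ be its set from \eqref{eq:restrict}. By \eqref{eq:unique}, for a sufficiently large universal $C_0$,
\begin{equation}\label{eq:N}
\TV{\nu_1-\mu_1(\cdot\mid A)}\le C_0\epsilon\quad\text{for all }\nu\in\mathcal N .
\end{equation}
Since $1-\mu_1(A)=\TV{\mu_1-\mu_1(\cdot\mid A)}$, the bound on $\mu_1(A)$ follows by applying \eqref{eq:unique} to the fixed element and $\pi$.

Let $B=\{D_T\le\epsilon,\ \eta_T(g)-\mu_1(g\mid A)>C_0\epsilon\}$, and suppose that $P_\pi(B)\ge e^{-rT}$. Lemma \ref{lem:LD} then produces $\nu\in\mathcal N$ with $\nu_1(g)-\mu_1(g\mid A)>C_0\epsilon$, contrary to \eqref{eq:N}. Hence $\pi(z)P_z(B)\le P_\pi(B)<e^{-rT}$. Repeating this for $1-g$ proves \eqref{eq:main}.

For \eqref{eq:main2}, take $B=\{\eta_T(g)-\mu_1(g)>D_T+D(\pi)+\epsilon\}$. If $P_\pi(B)\ge e^{-rT}$, Lemma \ref{lem:LD} produces $\nu$ with $J(\nu)\le r$ and
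\[
\nu_1(g)-\mu_1(g)>D(\nu)+D(\pi)+(1-\sqrt{c_0})\epsilon .
\]
By \eqref{eq:unique} with $\nu'=\pi$, the left side is at most $D(\nu)+D(\pi)+C\sqrt{c_0}\,\epsilon$. This is a contradiction when $c_0$ is small, and we conclude as before.
\end{proof}

\section{Further properties}
\label{sec:further}

\subsection{The associations detect the slowest mode}

Let $1/\tau_*$ be the smallest eigenvalue of $-\cL+\lambda\rho_{iK}$, which does not depend on $i$. It is the exponential decay rate of the probability that a given particle has not been refreshed. For all tagged functions,
\begin{equation}\label{eq:hardy}
\sum_k\pi(h_k^2)\le\tau_*\cH_\pi(h),
\end{equation}
and $h=1$ shows that $\tau_*\ge K/\lambda\ge1$.

Let $t_{\mathrm{rel}}$ be the relaxation time of $Z$, that is, the best constant in $\Var_\pi(u)\le t_{\mathrm{rel}}\,\cE(u)$ for admissible $u$. Let $t^0_{\mathrm{rel}}\le t_{\mathrm{rel}}$ be the best constant for admissible functions of $(x_1,\dots,x_K)$ alone. For $a<\infty$ this is the relaxation time of the usual PT chain on $\cS^K$.

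\begin{theorem}\label{thm:relax}
For every $a\in(0,\infty]$,
\[
t^0_{\mathrm{rel}}\le C\kappa K\tau_*^2,\qquad t_{\mathrm{rel}}\le C(\kappa K\tau_*)^4,\qquad\tau_*\le3K(t_{\mathrm{rel}}\vee\lambda^{-1}).
\]
Furthermore $D(\pi)\le\sqrt K\,e^{-\tau/\tau_*}$, and for all $z$ and all $T,\epsilon>0$,
\begin{equation}\label{eq:complete}
P_z\bigl(D_T>D(\pi)+\epsilon\bigr)\le\frac1{\pi(z)}\exp\Bigl(-\frac{\epsilon^2T}{4(\tau\vee t_{\mathrm{rel}})}\Bigr).
\end{equation}
\end{theorem}

In particular, whenever $Z$ relaxes in polynomial time and $K$ and $1/\lambda$ are polynomial, the test of Theorem \ref{thm:main} is passed with a polynomial window, and then $\mu_1(A)$ is close to $1$.

\begin{proof}
Work with $\nu=\nu'=\pi$. By \eqref{eq:hardy}, the source at level $1$ with $\alpha_1'=\pi$ has resistance at most $\tau_*$. Its currents $n_k',m_k',m_k'^+$ all have total mass $1$, by parts (i) and (iii) of Lemma \ref{lem:current}.

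Let $u$ be real and admissible. Take $v=1$ in Lemma \ref{lem:exchange} and put $F=\Phi-\Phi^*$, so that $\cQ_{\pi,\pi}(F)\le CK\cE(u)$. Define
\[
g_k(\omega)=\sum_{\omega'}n_k'(\omega')F_k(\omega,\omega'),\qquad N=\sum_k\pi(g_k^2).
\]
By \eqref{eq:hardy}, the source $\alpha_k=g_k\pi$ has resistance at most $\tau_*N$. Moreover $\sum_k(\alpha_k\otimes n_k')(F_k)=N$. Lemma \ref{lem:product} gives $N^2\le C\kappa K\tau_*^2N\cE(u)$.

Because $n_k'$ has mass $1$, the function $u-g_k$ does not depend on $x_k$. Let $\bar u=\pi(u\mid\sigma)$. The Efron--Stein inequality \cite[Theorem 3.1]{blm}, applied to the independent variables $x_1,\dots,x_K$ for each fixed $\sigma$, yields
\begin{equation}\label{eq:ES}
\pi((u-\bar u)^2)\le N\le C\kappa K\tau_*^2\,\cE(u).
\end{equation}
If $u$ depends only on $(x_1,\dots,x_K)$, then $\bar u$ is constant. This proves the bound on $t_{\mathrm{rel}}^0$.

For $t_{\mathrm{rel}}$ it remains to bound $\Var_\pi(\bar u)$. The image of $m_k'$ under $x_k$ and the image of $m_k'^+$ under $x_{k+1}$ are the same signed measure $\chi$, of mass $1$. By Lemma \ref{lem:current}(ii), $\sum_x\chi(x)^2/(\mu_k\wedge\mu_{k+1})(x)\le C\kappa\tau_*$. Hence $\sum_x(\mu_k\wedge\mu_{k+1})(x)\ge c/(\kappa\tau_*)$, and
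\[
p_k:=\sum_{x,x'}\mu_k(x)\mu_{k+1}(x')\wedge\mu_k(x')\mu_{k+1}(x)\ge c(\kappa\tau_*)^{-2}.
\]
Write $\nabla_ku=u\circ s_k-u$. Since $\bar u$ depends only on $\sigma$,
\begin{align*}
p_k\,\pi((\nabla_k\bar u)^2)&=\sum_\omega\bigl(\pi(\omega)\wedge\pi(s_k\omega)\bigr)(\nabla_k\bar u(\omega))^2\\
&\le3\sum_\omega\bigl(\pi(\omega)\wedge\pi(s_k\omega)\bigr)(\nabla_ku(\omega))^2+6\pi((u-\bar u)^2).
\end{align*}
The first term in the last line is zero if $a=\infty$. Otherwise it is at most $6\cE(u)/a$, and $1/a\le\tau_*$ by \eqref{eq:hardy} with $h_k=1_{\{k=1\}}$. Using \eqref{eq:ES}, we get $\pi((\nabla_k\bar u)^2)\le C\kappa^3K\tau_*^4\cE(u)$. The walk on $\Sigma_K$ that makes each adjacent transposition at rate $1$ has spectral gap $2(1-\cos(\pi/K))\ge c/K^2$ \cite{clr}. Therefore
\[
\Var_\pi(\bar u)\le CK^2\sum_k\pi((\nabla_k\bar u)^2)\le C\kappa^3K^4\tau_*^4\,\cE(u),
\]
which gives the bound on $t_{\mathrm{rel}}$.

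Conversely, $\pi(\rho_{iK})=1/K$ implies $\pi(u)^2/K\le2\pi(\rho_{iK}u^2)+2\Var_\pi(u)$. Hence
\[
\pi(u^2)\le(2K+1)t_{\mathrm{rel}}\,\cE(u)+2K\pi(\rho_{iK}u^2),
\]
which gives the bound on $\tau_*$. The bound on $D(\pi)$ follows from
\[
D(\pi)=\sum_i\pi\bigl(\rho_{i1}\,e^{\tau(\cL-\lambda\rho_{iK})}1\bigr),\qquad\pi(\rho_{i1}^2)\le1/K .
\]
Finally, let $r=\epsilon^2/(4(\tau\vee t_{\mathrm{rel}}))$. If the event in \eqref{eq:complete} had $P_\pi$-probability at least $e^{-rT}$, Lemma \ref{lem:LD} would give $\nu$ with $J(\nu)\le r$ and $D(\nu)>D(\pi)+\epsilon/2$. This is impossible, because
\[
|D(\nu)-D(\pi)|\le\TV{\nu-\pi}\le\Var_\pi(\sqrt f)^{1/2}\le\sqrt{t_{\mathrm{rel}}\,r}\le\epsilon/2 .\qedhere
\]
\end{proof}

\subsection{The quadratic run length is necessary}

One might expect a run that is long compared with $\tau$ to suffice. The next example shows that it does not. A particle trapped away from the highest level slows all traffic by a factor $q$, and one well is harder to reach than the other by a further factor $q$. Either delay alone is compatible with a window of order $1/q$, but together they hide the well for a time of order $1/q^2$.

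\begin{proposition}\label{prop:sharp}
Fix $a\in(0,\infty]$, $C_0<\infty$ and $0<\epsilon<1/(4C_0+4)$. Even for $K=3$, $|\cS|=4$, $\lambda=1$ and Gibbs measures, \eqref{eq:main} fails in general, for every choice of $A$, if $r$ is replaced by a function $r(\tau)$ with $\tau^2r(\tau)\to\infty$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Let $\cS=\{0,1,2,3\}$ and $V(x)=x$. For small $q>0$ take
\[
\mu_1\propto(1,1,q,q^2),\qquad\mu_2\propto(q,1,1,1),\qquad\mu_3\propto(q^7,q^4,q^2,1).
\]
This is \eqref{eq:gibbs} with $\mu_0=\mu_3$ and $(\beta_1,\beta_2,\beta_3)=(3,2,0)\log(1/q)$. For $x\ne x'$ let
\[
\Gamma^1_{x,x'}=0,\qquad\Gamma^2_{x,x'}=\mu_2(x')1_{\{x\ne2,\ x'\ne2\}},\qquad\Gamma^3_{x,x'}=\mu_3(x').
\]
Let $\cC$ be the event that exactly one particle is at $2$ and none is at $0$, and let $\cC'$ be the event that no particle is at $2$. Their $\pi$-probabilities tend to $1/6$ and $2/3$ as $q\to0$. Put $\nu=\pi(\cdot\mid\cC)$ and $\nu'=\pi(\cdot\mid\cC')$. Then $\nu_1(0)=0$ and $\nu_1'(0)\to1/2$.

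The mean exit rates from $\cC$ under $\nu$ and from $\cC'$ under $\nu'$ are $O(q^2)$. Indeed, moves at level $3$ into $\{0,2\}$ or out of $2$ have stationary frequency $O(q^2)$. The only other exit is from $\cC$, by a move to $0$ at level $2$. This has rate $O(q)$ and requires the particle at $2$ to be on another level, which has probability $O(q)$. So, over any time interval of length $o(q^{-2})$, the process started from $\nu$ or $\nu'$ agrees with probability $1-o(1)$ with the stationary process in which exits are suppressed.

Call a state good if it is compatible with one of the following arrangements $(x_1,x_2,x_3)$: in $\cC$, one of $(1,2,3)$, $(2,1,3)$, $(2,3,3)$; in $\cC'$, an element of $\{0,1\}\times\{0,1,3\}\times\{3\}$. The remaining states have probability $O(q^2)$ under $\nu$ and $\nu'$.

From a good state, any given particle not at $2$ is refreshed within unit time with probability at least $c_aq$, where $c_a>0$ depends only on $a$. For $a<\infty$ and a particle at level $1$, the following moves achieve this. In $\cC'$, the particle at level $2$ first moves to $1$ if it is not already there. The given particle then swaps to level $2$, moves to $3$, and swaps to level $3$. The first swap is accepted with probability at least $q$, and the other steps have rates bounded below. A particle at level $2$ or $3$ needs only the later steps. For $a=\infty$ the same local moves work. Each assignment of levels that is ordered by energy has conditional probability at least $1/6$, and the assignment after the first swap has conditional probability at least $q/6$.

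Let $\tau=\lceil M/q\rceil$ with $M$ fixed. With probability $1-o(1)$ the state is good at all integer times up to $\tau$, and the particle initially at level $1$ is not at $2$. Hence $D(\nu)$ and $D(\nu')$ are at most $e^{-c_aM}+o(1)$. Choose $M$ with $e^{-c_aM}\le\epsilon^2$, and then $T=T(q)$ with $q^2T\to0$ and $r(\tau)T\to\infty$. By the comparison with the stationary processes and Markov's inequality, $D_T\le\epsilon$ with probability at least $1-\epsilon-o(1)$ under both $P_\nu$ and $P_{\nu'}$. The same comparison gives
\[
E_\nu\eta_T(\{0\})\to0,\qquad E_{\nu'}\eta_T(\{0\})\to1/2 .
\]
The number of states and the densities of $\nu$ and $\nu'$ are bounded. So if \eqref{eq:main} held with rate $r(\tau)$, both expectations would be within $(C_0+1)\epsilon+o(1)$ of $\mu_1(\{0\}\mid A)$. This contradicts the choice of $\epsilon$.
\end{proof}

\begin{remark}
We have not tried to optimize the dependence on $K$ and $a$. Theorem \ref{thm:main} certifies the target level only, and we do not know whether refreshment of all particles in a single run certifies the joint law at all levels at polynomial cost. The proofs use reversibility, and do not cover the non-reversible swap schedule studied in \cite{syed,surj}.
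\end{remark}

\appendix
\section{An ancillary result}

The following lemma says that the INS weights of one particle have no deep valley as a function of the level. It is the only place where \eqref{eq:gibbs} is needed.

\begin{lemma}\label{lem:monge}
Let $a=\infty$ and assume \eqref{eq:gibbs}. For every $\mathbf y$, every particle $i$ and every level $j$,
\[
\sum_{l<j}\rho_{il}(\mathbf y)\wedge\sum_{l>j}\rho_{il}(\mathbf y)\le2K\rho_{ij}(\mathbf y).
\]
Consequently $\sum_{l\le k}\rho_{il}\wedge\sum_{l>k}\rho_{il}\le3K(\rho_{ik}\wedge\rho_{i,k+1})$ for $k<K$.
\end{lemma}

\begin{proof}
The second claim follows from the first with $j=k$ and $j=k+1$. For the first, let $P=\pi(\cdot\mid\mathbf y)$. It gives $\sigma$ a weight proportional to $\prod_pe^{-\beta_{\sigma(p)}V(y_p)}$. When two particles are placed on two levels, the weight is largest if the one of lower energy has the lower level.

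Call a particle $p\ne i$ low if $V(y_p)\le V(y_i)$, and high otherwise. If $\sigma(i)<j$ and the particle at level $j$ is low, then exchanging it with $i$ does not decrease the weight and puts $i$ at level $j$. This map is at most $K$-to-one, so the event has probability at most $K\rho_{ij}$. The same bound holds for the event that $\sigma(i)>j$ and the particle at level $j$ is high. It therefore suffices to prove $P(B_-)P(B_+)\le K^2\rho_{ij}^2$, where
\[
B_-=\{\sigma(i)<j,\ \sigma^{-1}(j)\text{ is high}\},\qquad B_+=\{\sigma(i)>j,\ \sigma^{-1}(j)\text{ is low}\}.
\]

View permutations as perfect matchings between particles and levels. The union of $\sigma\in B_-$ and $\sigma'\in B_+$ is a $2$-regular bipartite multigraph $G$, and the product of their weights depends only on $G$. It contains edges $(i,l)$, $(i,l')$, $(p,j)$ and $(p',j)$, with $l<j<l'$, $p$ high and $p'$ low. These four edges are determined by $G$. Replace them by
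\[
(i,j),\quad(i,j),\quad(p',l),\quad(p,l').
\]
The result $\tilde G$ is again $2$-regular, and by two applications of the rearrangement rule above its weight is at least that of $G$.

Let $n$ be the number of cycles of length at least four in $G$ that contain neither particle $i$ nor level $j$. On the cycles through $i$ and $j$, the division of the edges between $\sigma$ and $\sigma'$ is forced. So $G$ arises from at most $2^n$ pairs in $B_-\times B_+$. The $n$ cycles are also cycles of $\tilde G$. Hence $\tilde G$ arises from at least $2^n$ ordered pairs of perfect matchings, and in each pair both matchings put $i$ at level $j$.

Finally, $G$ is recovered from $\tilde G$ by naming the edges $(p',l)$ and $(p,l')$. There are at most $2(j-1)\cdot2(K-j)\le K^2$ choices. Summing over $G$ gives $P(B_-)P(B_+)\le K^2\rho_{ij}^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agmon} S. Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

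\bibitem{janus} R. Alvarez Ba\~nos et al. (Janus Collaboration). Nature of the spin-glass phase at experimental length scales. \emph{J. Stat. Mech.}, P06026, 2010.

\bibitem{bbm} N. Bhatnagar, A. Bogdanov and E. Mossel. The computational complexity of estimating MCMC convergence time. In \emph{APPROX-RANDOM}, 2011.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{clr} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.}, 23, 2010.

\bibitem{dpm} J. J. D\'iaz-P\'erez and R. Mulet. Swapping and switching for Markov processes: symmetrisation and fast-exchange limits. arXiv:2607.14266, 2026.

\bibitem{dd} J. D. Doll and P. Dupuis. On performance measures for infinite swapping Monte Carlo methods. \emph{J. Chem. Phys.}, 142, 2015.

\bibitem{ddn} J. Doll, P. Dupuis and P. Nyquist. A large deviations analysis of certain qualitative properties of parallel tempering and infinite swapping algorithms. \emph{Appl. Math. Optim.}, 78, 2018. arXiv:1604.05703.

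\bibitem{dpfld} J. D. Doll, N. Plattner, D. L. Freeman, Y. Liu and P. Dupuis. Rare-event sampling: occupation-based performance measures for parallel tempering and infinite swapping Monte Carlo methods. \emph{J. Chem. Phys.}, 137, 2012.

\bibitem{dl} P. Dupuis and Y. Liu. On the large deviation rate function for the empirical measures of reversible jump Markov processes. \emph{Ann. Probab.}, 43, 2015.

\bibitem{dlpd} P. Dupuis, Y. Liu, N. Plattner and J. D. Doll. On the infinite swapping limit for parallel tempering. \emph{Multiscale Model. Simul.}, 10, 2012.

\bibitem{gt} C. J. Geyer and E. A. Thompson. Annealing Markov chain Monte Carlo with applications to ancestral inference. \emph{J. Amer. Statist. Assoc.}, 90, 1995.

\bibitem{gpy} J. E. Goodman, J. Pach and C. K. Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. \emph{Amer. Math. Monthly}, 96, 1989.

\bibitem{hsu} D. Hsu, A. Kontorovich, D. A. Levin, Y. Peres, C. Szepesv\'ari and G. Wolfer. Mixing time estimation in reversible Markov chains from a single sample path. \emph{Ann. Appl. Probab.}, 29, 2019.

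\bibitem{ktht} H. G. Katzgraber, S. Trebst, D. A. Huse and M. Troyer. Feedback-optimized parallel tempering Monte Carlo. \emph{J. Stat. Mech.}, P03018, 2006.

\bibitem{ls} H. Lee and Z. Shen. Improved bound for mixing time of parallel tempering. arXiv:2304.01303, 2023.

\bibitem{lmrrw} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. In \emph{FOCS}, 2024.

\bibitem{lp} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{mz} N. Madras and Z. Zheng. On the swapping algorithm. \emph{Random Structures Algorithms}, 22, 2003.

\bibitem{mstw} G. Menz, A. Schlichting, W. Tang and T. Wu. Ergodicity of the infinite swapping algorithm at low temperature. \emph{Stochastic Process. Appl.}, 151, 2022.

\bibitem{rudzis} P. Rudzis. Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551, 2026.

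\bibitem{son} S. Son. Rapid convergence of tempering chains to multimodal Gibbs measures. arXiv:2604.04823, 2026.

\bibitem{surj} N. Surjanovic, S. Syed, A. Bouchard-C\^ot\'e and T. Campbell. Uniform ergodicity of parallel tempering with efficient local exploration. arXiv:2405.11384, 2024.

\bibitem{syed} S. Syed, A. Bouchard-C\^ot\'e, G. Deligiannidis and A. Doucet. Non-reversible parallel tempering: a scalable highly parallel MCMC scheme. \emph{J. R. Stat. Soc. Ser. B}, 84, 2022.

\bibitem{wsh} D. B. Woodard, S. C. Schmidler and M. Huber. Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions. \emph{Ann. Appl. Probab.}, 19, 2009.

\bibitem{wu} L. Wu. A deviation inequality for non-reversible Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 36, 2000.

\end{thebibliography}

\end{document}
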